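# A short elementary proof of the Alpert–Belolipetsky theorem on skeletons of arithmetic hyperbolic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpert and Belolipetsky proved that closed arithmetic hyperbolic 3-orbifolds have bounded-degree geodesic triangulations of almost linear size. They also proved that, given a lower bound on the Cheeger constant, thick Euclidean embeddings of the 1-skeletons need superlinear volume. We reprove these results in full. The proof uses neither the Margulis lemma, nor Dobrowolski's theorem, nor the Chinburg–Friedman volume bound, nor Falconer's slicing inequality. A single orbit count controls the triangulation, and we bound that count using Hadamard's determinant inequality.

## 1. Introduction

### Statements

A triangulation of a hyperbolic orbifold is *good* if its simplices are geodesic and, for each $\ell$, the $\ell$-stratum of the singular set lies in the $\ell$-skeleton.

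An embedding of a graph $G$ in $\mathbb R^N$ is *thick* if any two disjoint cells (vertices or closed edges) are at distance at least 2. Let $V_{1,N}(G)$ be the infimum, over thick embeddings, of the volume of the 1-neighbourhood of the image.

The *Cheeger constant* $h(X)$ is the largest $h$ such that $h\min\{\operatorname{Vol}A,\operatorname{Vol}(X\setminus A)\}\le\operatorname{Area}\partial A$ for all open $A\subset X$.

The following are Theorem 1, Theorem 2 and Corollary 1 of [AB].

**Theorem 1.** *Let $X$ be a finite simplicial complex of dimension $n\ge3$, made of geodesic hyperbolic simplices, with vertex degree at most $D$. For every $N\ge3$, its 1-skeleton satisfies*
$$V_{1,N}(X^1)\ge c\left(\frac{h(X)}{h(X)+1}\operatorname{Vol}X\right)^{N/(N-1)},\qquad c=c(n,N,D)>0.$$

**Theorem 2.** *There are absolute constants $C,D$ such that every closed arithmetic hyperbolic 3-orbifold $\mathcal O$ has a good triangulation with vertex degree at most $D$ and at most*
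$$C\operatorname{Vol}\mathcal O\cdot\log^{36}(2+\operatorname{Vol}\mathcal O)$$
*simplices. In particular, for each $\delta>0$, there are at most $(\operatorname{Vol}\mathcal O)^{1+\delta}$ simplices once $\operatorname{Vol}\mathcal O\ge V_0(\delta)$.*

**Theorem 3.** *Let $X_1,X_2,\dots$ be pairwise non-isometric closed arithmetic hyperbolic 3-orbifolds with $\inf_i h(X_i)>0$. They have good triangulations such that, for all $\delta>0$ and $N\ge3$:*

- *(a) $X_i^1$ has at most $C(\delta)(\operatorname{Vol}X_i)^{1+\delta}$ vertices;*
- *(b) the vertex degrees are uniformly bounded;*
- *(c) $V_{1,N}(X_i^1)/\#\mathrm{vertices}(X_i^1)\to\infty$.*

In [AB], Theorem 1 also assumes that $X$ has a mod 2 fundamental cycle. We do not need this, so orbifolds with mirrors are covered too. The proof in [AB] also gives a polylogarithmic factor in Theorem 2, and we claim no better bound.

### Previous work

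The proof of Theorem 1 in [AB] follows Gromov and Guth [GG]. It uses Falconer's slicing inequality, deforms the slices into simplicial cycles, and fills these in mod 2 homology. Barrett and Hume [BH] and Hume [Hu] later obtained lower bounds for thick embeddings from separation profiles and cutwidth.

The proof of Theorem 2 in [AB], the only one I know of, subdivides a Voronoi tessellation. It controls short geodesics and torsion separately, using four substantial inputs:

- the Margulis lemma;
- Dobrowolski's lower bound for the Mahler measure [Do];
- the Chinburg–Friedman bound [CF] for the degree of the field of definition, which rests on Borel's volume formula;
- a bound on the orders of finite subgroups, adapted from [ABSW].

For arithmetic *manifolds*, Frączyk [Fr] and Frączyk, Hurtado and Raimbault [FHR] construct homotopy equivalent complexes of linear size. Both use Dobrowolski's theorem, together with the trace formula and Breuillard's height gap theorem respectively. They do not triangulate orbifolds.

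### What is new

Let $\mathcal O=\mathbb H^3/\Gamma$ be closed, where $\Gamma$ may reverse orientation. Put
$$Q=\max_{x\in\mathbb H^3}\#\{\gamma\in\Gamma:\operatorname{dist}(x,\gamma x)\le1\}.$$
This number is finite by cocompactness, and it accounts for short geodesics and torsion at once. Theorem 2 is immediate from the next two propositions.

**Proposition A.** *Every closed hyperbolic 3-orbifold $\mathcal O$ has a good triangulation with vertex degree at most $D$ and at most $CQ^4\operatorname{Vol}\mathcal O$ simplices, where $C$ and $D$ are absolute.*

**Proposition B.** *There is an absolute constant $Q_0$ such that, if $\mathcal O$ is closed and arithmetic and $Q\ge Q_0$, then $Q\le(7\log\operatorname{Vol}\mathcal O)^9$.*

The new contributions are this reduction and the direct proof of Proposition B.

- A three-line counting argument replaces the Margulis lemma.
- We keep the Voronoi construction and the wedge observation of [AB]. However, only cyclic groups need to be examined, and one count bounds the degrees of all vertices.
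- Hadamard's inequality and the inequality $st\le(s+t)^2/4$ replace the other three inputs.

We prove Theorem 1 by ordering the vertices and applying the definition of $h$ once. The ordering lemma is known in essence [BH, Hu]. We prove it directly, using the grid idea from Guth's width–volume inequality [Gu].

Besides textbook hyperbolic geometry and the list of finite subgroups of $SO(3)$, Theorems 1 and 2 use only the basic trace property (T) of arithmetic Kleinian groups, stated in §3. As in [AB], Theorem 3 also uses Borel's finiteness theorem, to pass from "pairwise non-isometric" to "volume tends to infinity".

## 2. Proof of Proposition A

Let $\omega(\rho)=\pi(\sinh2\rho-2\rho)\ge\frac43\pi\rho^3$ be the volume of a ball of radius $\rho$ in $\mathbb H^3$. We use the following observation twice.

> **(V)** If at most $M$ elements of a discrete group move $x$ by at most $2\rho$, then the image of $B(x,\rho)$ in the quotient has volume at least $\omega(\rho)/M$.

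Indeed, if $y$ and $\gamma y$ both lie in the ball, then $\operatorname{dist}(x,\gamma x)\le2\rho$. So the projection is at most $M$-to-one on the ball.

**Step 1: a net.** Put $\varepsilon=1/(4Q)$. Let $S$ be a maximal set of nonsingular points of $\mathcal O$ with pairwise distances at least $\varepsilon$. The open $\varepsilon/2$-balls around them are disjoint, so (V) gives
$$|S|\le\frac{Q\operatorname{Vol}\mathcal O}{\omega(\varepsilon/2)}\le CQ^4\operatorname{Vol}\mathcal O.\tag{1}$$
Nonsingular points are dense, so every point of $\mathcal O$ is within $\varepsilon$ of $S$.

Let $\tilde S\subset\mathbb H^3$ be the preimage of $S$. For $p\in\tilde S$, let $P_p$ be the set of points at least as close to $p$ as to any other point of $\tilde S$. These Voronoi cells are convex polytopes with $P_p\subset\bar B(p,\varepsilon)$. They form a $\Gamma$-invariant face-to-face tessellation.

Points of $\tilde S$ in different $\Gamma$-orbits are at least $\varepsilon$ apart. Hence a closed ball of radius $2\varepsilon$ meets at most $\omega(5\varepsilon/2)/\omega(\varepsilon/2)\le K$ of the orbits in $\tilde S$, where $K$ is absolute.

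**Step 2: small displacements generate a finite group.** Fix $p\in\tilde S$ and let
$$F=\{\gamma\in\Gamma:\operatorname{dist}(p,\gamma p)\le1/Q\}.$$
Every element of $F^Q$ moves $p$ by at most 1. So the $Q+1$ sets $\{1\}=F^0\subset F\subset\dots\subset F^Q$ all have size at most $Q$, and $F^j=F^{j+1}$ for some $j$. Since $F=F^{-1}$, the set $H=F^j$ is a finite group containing $F$.

A finite group fixes a point of $\mathbb H^3$, so $H$ is conjugate into $O(3)$. Finite subgroups of $SO(3)$ are cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Therefore $H$ has a cyclic subgroup $Z$ of rotations, possibly trivial, of index at most 24.

**Step 3: each cell has at most $72K$ facets.** Call $q\in\tilde S$ a *neighbour* of $p$ if $P_p\cap P_q$ is two-dimensional. All neighbours lie in $\bar B(p,2\varepsilon)$. If $q$ and $\gamma q$ both lie in this ball, then $\operatorname{dist}(p,\gamma p)\le4\varepsilon=1/Q$, so $\gamma\in H$. Thus the neighbours lie in at most $K$ orbits of $H$, and hence in at most $24K$ orbits of $Z$.

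It remains to show that each $Z$-orbit contains at most three neighbours. We may assume $|Z|>1$. The axis of $Z$ is then singular, so it misses $\tilde S$. Let $\theta\in\mathbb R/2\pi\mathbb Z$ be the angular coordinate around this axis.

Given a neighbour $q$, choose $x\in P_p\cap P_q$ off the axis. Within a $Z$-orbit off the axis, the points nearest to $x$ are those nearest in angle. So $\theta(p)$ and $\theta(q)$ are both within $\pi/|Z|$ of $\theta(x)$. Hence $\theta(q)$ is within $2\pi/|Z|$ of $\theta(p)$, and at most three points of a $Z$-orbit satisfy this.

**Step 4: subdivide twice.** Define the barycentre of a polytope as the normalized sum of its vertices in the hyperboloid model. It lies in the relative interior and is equivariant under isometries. Let $T_1$ and $T_2$ be the first and second geodesic barycentric subdivisions of the tessellation. Both are $\Gamma$-invariant.

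Label each vertex of $T_1$ by the dimension of the face of which it is the barycentre. The group $\Gamma$ preserves labels, and the vertices of any simplex have distinct labels. The *carrier* of a point is the smallest simplex containing it. Suppose $x$ and $\gamma x$ lie in one closed simplex of $T_1$. Their carriers are faces of that simplex with the same labels, so they coincide and $\gamma$ fixes them pointwise.

It follows that each closed simplex of $T_1$ embeds in $\mathcal O$, so $T_1/\Gamma$ is a regular cell complex. Its barycentric subdivision $T=T_2/\Gamma$ is therefore a simplicial complex triangulating $\mathcal O$.

It also follows that the stabilizer of a point fixes its carrier pointwise. So a point whose stabilizer has an $\ell$-dimensional fixed set lies in the $\ell$-skeleton. Thus $T$ is good.

**Step 5: count.** By Step 3, each Voronoi cell contains at most $K'$ tetrahedra of $T_2$, with $K'$ absolute. So $T$ has at most $K'|S|$ tetrahedra and at most $15K'|S|$ simplices. Now (1) gives the size bound.

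Let $x$ be a vertex of $T$, with a lift $\tilde x$. Every tetrahedron at $x$ lifts to one at $\tilde x$, and this lift lies in a cell $P_p$ with $p\in\bar B(\tilde x,\varepsilon)$. These cells belong to at most $K$ orbits of $\Gamma$. So $x$ lies in at most $KK'$ tetrahedra of $T$, and has degree at most $3KK'$. ∎

## 3. Proof of Proposition B

Let $\Gamma^+\subset PSL_2(\mathbb C)$ be the orientation-preserving subgroup of $\Gamma$, and let $\Lambda$ be its preimage in $SL_2(\mathbb C)$. Let $\Lambda^{(2)}$ be the subgroup generated by the squares in $\Lambda$. It contains all commutators. Arithmeticity enters only through the following standard fact [MR, Theorem 8.3.2].

> **(T)** There is a non-real number field $k\subset\mathbb C$ whose embeddings are the inclusion, its complex conjugate, and $r\ge0$ real embeddings. For every $g\in\Lambda^{(2)}$, the trace $\operatorname{tr}g$ is an algebraic integer of $k$, and $\sigma(\operatorname{tr}g)\in[-2,2]$ for every real embedding $\sigma$.

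Here $k$ is the invariant trace field. The last assertion holds because the invariant quaternion algebra ramifies at every real place.

For $\alpha\in k$ put $\nu(\alpha)=\prod_{\sigma\text{ real}}|\sigma(\alpha)|$. The norm of a nonzero algebraic integer is a nonzero rational integer, so
$$|\alpha|^2\,\nu(\alpha)\ge1\quad\text{for every nonzero algebraic integer }\alpha\in k.\tag{2}$$

Let $o\in\mathbb H^3$ be the point fixed by $SU(2)$. The operator norm on $SL_2(\mathbb C)$ satisfies
$$\|g\|=\|g^{-1}\|=e^{\operatorname{dist}(o,go)/2}.$$

Assume throughout that $Q$ exceeds a sufficiently large absolute constant. The constants $c,C>0$ below are absolute and may change from line to line. We will show that $r\ge Q^{1/9}$ and $\operatorname{Vol}\mathcal O\ge e^{r/7}$.

**Step 1: an element near the identity.** Conjugate $\Gamma$ so that $Q$ of its elements move $o$ by at most 1. At least half of them lie in one coset of $\Gamma^+$. Multiplying these on the left by the inverse of one of them gives at least $Q/2$ elements of $\Gamma^+$ that move $o$ by at most 2. Each has two lifts, so $\Lambda$ contains at least $Q$ matrices of norm at most $e$.

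By the pigeonhole principle in $M_2(\mathbb C)=\mathbb R^8$, two of these matrices $g\ne g'$ satisfy $\|g-g'\|\le CQ^{-1/8}$. Then $\beta=g^{-1}g'\ne I$ satisfies $\|\beta-I\|\le CQ^{-1/8}$. So its eigenvalues are $e^{\pm w}$ with $|w|\le CQ^{-1/8}$. Moreover $w\ne0$, because a cocompact group has no parabolic elements.

Put $m=\lfloor1/(4|w|)\rfloor\ge cQ^{1/8}$. For $1\le j\le m$, set
$$u_j=2-\operatorname{tr}\beta^{2j}=-4\sinh^2(jw).$$
These are algebraic integers of $k$, and $0<|u_j|\le4\sinh^2(1/4)<1/2$.

**Step 2: a power that is not large at the real places.** For a real embedding $\sigma$, use (T) to write $\sigma(\operatorname{tr}\beta^2)=z+z^{-1}$ with $|z|=1$. The recurrence $\operatorname{tr}g^{j+1}=\operatorname{tr}g\operatorname{tr}g^j-\operatorname{tr}g^{j-1}$, applied to $g=\beta^2$, gives
$$\sigma(u_j)=2-z^j-z^{-j}=|1-z^j|^2.$$
By Vandermonde's formula and Hadamard's inequality,
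$$\prod_{0\le i<j\le m}\sigma(u_{j-i})=\left|\det\,(z^{ij})_{0\le i,j\le m}\right|^2\le(m+1)^{m+1}.$$
Multiply over the $r$ real embeddings. There are $m(m+1)/2$ pairs $i<j$, so for some $l\in\{1,\dots,m\}$ the number $u=u_l$ satisfies
$$\nu(u)\le(m+1)^{2r/m}.\tag{3}$$

On the other hand, $\nu(u)\ge4$ by (2). Hence $2^m\le(m+1)^r$, and since $Q$ is large,
$$r\ge\frac m{\log_2(m+1)}\ge Q^{1/9}.\tag{4}$$
Since $m$ is large, $(m+1)^{4/m}\le2$. So (3) also gives
$$\nu(u)^2\le2^r.\tag{5}$$

**Step 3: the axis of this power is isolated.** Put $\gamma=\beta^l$. Conjugate again so that $\gamma=\operatorname{diag}(\lambda,\lambda^{-1})$. Its axis $\mathcal A$ joins $0$ to $\infty$ and passes through $o$, and $u=2-\lambda^2-\lambda^{-2}$. We claim:

> Every $g\in\Lambda$ with $\operatorname{dist}(o,go)\le r/6$ preserves $\mathcal A$.

Write $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Multiplying matrices and using $ad-bc=1$, we find
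$$s:=2-\operatorname{tr}(\gamma g\gamma^{-1}g^{-1})=-u\,bc,\qquad t:=2-\operatorname{tr}(\gamma g\gamma g^{-1})=u\,ad.$$
In particular, $s+t=u$. Both words lie in $\Lambda^{(2)}$, the second because it equals $(\gamma g)^2g^{-2}$. By (T), $s$ and $t$ are algebraic integers of $k$, and $\sigma(s),\sigma(t)\ge0$ for every real $\sigma$. Hence $0\le\sigma(st)\le\sigma(u)^2/4$, and (5) gives
$$\nu(st)\le4^{-r}\nu(u)^2\le2^{-r}.$$
At the complex place,
$$|st|^2\le|abcd|^2\le\|g\|^8\le e^{2r/3}<2^r,$$
because $2/3<\log2$. Thus $|st|^2\nu(st)<1$, and (2) forces $st=0$.

So $abcd=0$, which means that $g$ sends an endpoint of $\mathcal A$ to an endpoint of $\mathcal A$. Therefore $\gamma$ and $g\gamma g^{-1}$ share a fixed point at infinity. If they shared only one, their commutator would be parabolic. So they share both, and $g\mathcal A=\mathcal A$. This proves the claim.

**Step 4: volume.** By the claim, every element of $\Gamma^+$ that moves $o$ by at most $r/6$ sends $o$ into the segment of $\mathcal A$ of length $r/3$ centred at $o$. Cut this segment into $r$ equal pieces. If $go$ and $g'o$ lie in the same piece, then $g^{-1}g'$ moves $o$ by at most 1. So there are at most $rQ$ such elements, and $rQ\le r^{10}$ by (4).

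Applying (V) to $\Gamma^+$ with $\rho=r/12$ gives
$$2\operatorname{Vol}\mathcal O\ge\operatorname{Vol}(\mathbb H^3/\Gamma^+)\ge\frac{\pi\left(\sinh(r/6)-r/6\right)}{r^{10}}\ge2e^{r/7}.$$
The last inequality holds because $r$ is large, by (4). Hence $Q\le r^9\le(7\log\operatorname{Vol}\mathcal O)^9$. ∎

Thus $Q\le C\log^9(2+\operatorname{Vol}\mathcal O)$ for every closed arithmetic $\mathcal O$, and Proposition A gives **Theorem 2**.

*Sources of the ideas.* Vandermonde determinants are a classical tool for Lehmer's problem [CS], and estimates of the type (4) are well known; see [St]. The commutator trace and its behaviour at real places are studied in [GMMR]. Step 3 is an elementary substitute, in this special situation, for the arithmetic Margulis lemma of [FHR]. The principle of making a word small at the compact places is also used in [CHL].

## 4. Proof of Theorem 1

In this section, $\lesssim$ hides positive constants depending only on $n,N,D$. Fix a thick embedding of $X^1$. Let $U$ be its open 1-neighbourhood, and put $L=(\operatorname{vol}U)^{1/N}$. Since $U$ contains a unit ball, $L\gtrsim1$.

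**Lemma.** *The vertices can be ordered $v_1,v_2,\dots$ so that, for every $j$, the number of edges from $\{v_1,\dots,v_j\}$ to the remaining vertices is $\lesssim L^{N-1}$.*

*Proof.* For $Y\subset\mathbb R^N$, let $Y^+$ be its open 1-neighbourhood. On each edge meeting $Y$, centre an open unit ball at a point of $Y$. These balls lie in $U\cap Y^+$. By thickness, edges whose balls contain a common point pairwise share a vertex, so each point is in at most $2D$ balls. Hence
$$\#\{\text{edges meeting }Y\}\lesssim\operatorname{vol}(U\cap Y^+).\tag{6}$$

Tile $\mathbb R^N$ by a grid of half-open cubes of side $L$, and let $W$ be the union of their boundaries. Under a uniformly random translation of the grid, a given point lies in $W^+$ with probability at most $2N/L$. We may therefore fix a translation with
$$\operatorname{vol}(U\cap W^+)\le2NL^{N-1}.$$

List the vertices cube by cube, and within each cube by nondecreasing first coordinate. Let $Y_j$ be the cross-section $\{x_1=x_1(v_j)\}$ of the cube containing $v_j$. Then
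$$\operatorname{vol}Y_j^+\le2(L+2)^{N-1}\lesssim L^{N-1}.$$

Consider an edge $v_av_b$ with $a\le j<b$. If it misses $W$, it stays in one cube. By the choice of order, that cube contains $v_j$, and $x_1(v_a)\le x_1(v_j)\le x_1(v_b)$. So the edge meets $Y_j$. Now apply (6) to $W\cup Y_j$. ∎

Geodesic hyperbolic simplices of any fixed dimension at least 2 have bounded volume. This applies in dimensions $n$ and $n-1$. Each vertex lies in at most $2^D$ simplices, so every vertex star has volume at most some $B=B(n,D)$.

Let $A_j\subset X$ be the union of the open stars of $v_1,\dots,v_j$. Take the first $j$ with $\operatorname{Vol}A_j\ge\frac12\operatorname{Vol}X$. Then both $A_j$ and its complement have volume at least $\frac12\operatorname{Vol}X-B$.

Let $x\in\partial A_j$ have carrier $\tau$. Since $x\notin A_j$, all vertices of $\tau$ come after $v_j$. Since $x\in\overline{A_j}$, the simplex $\tau$ is a proper face of a simplex containing some $v_i$ with $i\le j$. So $\dim\tau\le n-1$, and every vertex of $\tau$ is an endpoint of an edge counted by the lemma. There are $\lesssim L^{N-1}$ such simplices $\tau$. Writing $h=h(X)$, we obtain
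$$h\left(\tfrac12\operatorname{Vol}X-B\right)\le\operatorname{Area}\partial A_j\lesssim L^{N-1}.$$
Hence $h\operatorname{Vol}X\lesssim L^{N-1}+h\lesssim(1+h)L^{N-1}$. Since $\operatorname{vol}U=L^N$, taking the infimum over thick embeddings proves Theorem 1. ∎

## 5. Proof of Theorem 3

Borel's finiteness theorem [Bo, BP] says that, up to isometry, only finitely many arithmetic hyperbolic 3-orbifolds have volume below any given bound. So $\operatorname{Vol}X_i\to\infty$, and the volumes have an absolute positive lower bound.

Triangulate each $X_i$ by Theorem 2. This gives (a) and (b). Since $\inf_i h(X_i)>0$, Theorems 1 and 2 give a constant $c>0$, independent of $i$, such that
$$\frac{V_{1,N}(X_i^1)}{\#\mathrm{vertices}(X_i^1)}\ge c\,\frac{(\operatorname{Vol}X_i)^{1/(N-1)}}{\log^{36}(2+\operatorname{Vol}X_i)}\longrightarrow\infty.$$
This is (c). ∎
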